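# Exact Rates for UltraViolet Freeze-in

Claude

*Autonomous unpublished manuscript*

**Abstract.** A contact operator of high dimension produces dark matter through many scattering channels at once. We sum these channels exactly, with Bose–Einstein and Fermi–Dirac statistics, for massless fields at leading order in the couplings. For any number of legs and derivatives, and for spins 0, 1/2 and 1, the rate reduces to double sums of zeta type. For the scalar portals of Elahi, Kolda and Unwin we obtain the yield and momentum spectrum in closed form at every dimension. The dimension-five yield is 9.7 times their $2\to3$ result. The rate does not grow factorially with the dimension: the ratio of successive rates increases to the sharp bound $T^2/4\Lambda^2$. We also include back-reaction and evaluate portals built on the Standard Model Yukawa operator.

## 1 Introduction

In freeze-in, dark matter (DM) starts with a negligible abundance and accumulates through rare reactions in the thermal bath [1]. When the portal is non-renormalisable, the abundance is fixed near the reheat temperature $T_{\rm RH}$. Elahi, Kolda and Unwin (EKU) studied this *UV freeze-in* for the operators

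$$\mathcal L\supset\Lambda^{-n}\,\phi_1\cdots\phi_N\,\varphi,\qquad N=n+3,\tag{1.1}$$

where the $\phi_i$ are distinct real bath scalars and $\varphi$ is the DM [2]. Using two-body initial states, Maxwell–Boltzmann statistics and an approximate phase space, they estimated the production rate per unit volume as

$$\gamma\approx\frac{n!\,(n+1)!}{(2\pi)^7\pi^{2n-2}}\,\frac{T^{2n+4}}{\Lambda^{2n}}.\tag{1.2}$$

Much later work concerns the expansion history [3] and takes the coefficient of the rate as an input. For the coefficient itself, $3\to2$ and $4\to2$ channels were added with Boltzmann statistics in [4], and a five-leg portal was treated channel by channel in [5]. Quantum statistics can be included numerically for $2\leftrightarrow2$ reactions [6–8] and has been for some $2\leftrightarrow4$ reactions [9]. Monte Carlo methods are being developed for higher multiplicities [10]. The closest analytic result we know is the four-leg damping rate of $\phi^4$ theory, expressed as an integral of dilogarithms [11]. To our knowledge, no quantum-statistical formula valid at arbitrary multiplicity has been given.

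We derive such a formula under the following premises:

- The bath is in equilibrium, with no chemical potentials. Masses and bath couplings are neglected.
- The portal acts at leading order, and the dark states are empty. Sect. 3 drops the latter assumption.

Several ingredients are standard. Production rates are thermal Wightman functions [12], a fact used for freeze-in without quantum statistics in [13]. Sunrise diagrams factorise in position space [14], where massless thermal propagators are elementary [15]. Cotangent kernels generate Euler sums [16]. The new step is to close the two light-cone contours in opposite directions, which leaves only two summations however many legs there are.

Sect. 2 derives the rates, first for (1.1) and then for general operators. Sect. 3 treats equilibration and the DM mass. Sect. 4 applies the method to portals beyond the Standard Model (BSM), and Sect. 5 concludes.

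## 2 General results for UV freeze-in

### 2.1 Summing the scattering channels

Any subset $I$ of the bath fields in (1.1) can be incoming. Hence $\dot n_\varphi+3Hn_\varphi=\gamma$, with

$$\gamma=\frac1{\Lambda^{2n}}\sum_I\int d\Pi_\varphi\prod_i d\Pi_i\,(2\pi)^4\delta^{(4)}(P_{\rm in}-P_{\rm out})\prod_{i\in I}f_i\prod_{i\notin I}(1+f_i).\tag{2.1}$$

Here $d\Pi=d^3p/[(2\pi)^32E]$ and $f=1/(e^{E/T}-1)$.

Insert $e^{(E_{\rm in}-E_{\rm out})/2T}=1$ and write the delta function as an integral over $X=(t,\mathbf X)$. With $r=|\mathbf X|$, define

$$x=\tfrac12+iT(t-r),\qquad y=\tfrac12+iT(t+r).$$

After its angular integration, an outgoing leg of energy $E=kT$ contributes

$$\frac{T^2}{4\pi^2}\,\frac{e^{-kx}-e^{-ky}}{y-x}\,dk.\tag{2.2}$$

An incoming leg gives the same expression with numerator $e^{ky}-e^{kx}$.

Now expand $1+f=\sum_{m\ge0}e^{-mk}$ and $f=\sum_{m\ge1}e^{-mk}$, and integrate over $k$. The sum over $I$ factorises. In units of $T^2/4\pi^2$, the dark leg and each bath leg give respectively

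$$w_0=\frac1{xy},\qquad w_B=\sum_{m\in\mathbb Z}\frac1{(x-m)(y-m)}=\frac{c(x)-c(y)}{y-x},\qquad c(z)=\pi\cot\pi z.\tag{2.3}$$

These functions are even in $r$, so we may extend $r$ to the whole real line. Then $\int d^4X\,\mathcal I=2\pi^3T^{-4}\mathcal J[\mathcal I]$, where

$$\mathcal J[\mathcal I]=-\frac12\int\frac{dx\,dy}{(2\pi i)^2}\,(y-x)^2\,\mathcal I\tag{2.4}$$

and both contours run upwards along real part $1/2$. Therefore

$$\gamma=\frac{A_N}{128\pi^5(2\pi)^{2n}}\frac{T^{2n+4}}{\Lambda^{2n}},\qquad A_N=\mathcal J[w_0w_B^N].\tag{2.5}$$

Appendix A justifies the interchanges of limits here and the contour deformations below.

The Boltzmann approximation keeps only $m=0,1$ in (2.3). A channel with $\nu$ incoming and $\nu'$ outgoing particles then contributes

$$M_1^2-M_0M_2,\qquad M_j=\int\frac{dx}{2\pi i}\frac{x^j}{(1-x)^\nu x^{\nu'}}=\binom{\nu+\nu'-j-2}{\nu-1}.$$

This equals 1 for $\nu=2$, so two-body initial states give $\binom N2$. For $N=4$ we recover the $2\to3$ rate of [2].

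### 2.2 Scalar operators of any dimension

Leaving the dark leg unintegrated gives the spectrum $F_N(k)$, normalised by $\int_0^\infty F_N\,dk=A_N$. The two terms of (2.2) contribute equally, so

$$F_N(k)=\int\frac{dx\,dy}{(2\pi i)^2}\,\frac{[c(x)-c(y)]^N}{(y-x)^{N-1}}\,e^{-ky}.\tag{2.6}$$

The integrand is regular at $x=y$. We move the contours to ${\rm Re}\,x=1/3$ and ${\rm Re}\,y=2/3$, and close the first to the left and the second to the right. Near the poles put

$$x=-m+\xi,\qquad y=l-\eta,\qquad h=m+l,\qquad m\ge0,\quad l\ge1.\tag{2.7}$$

Since $c$ is odd and periodic,

$$F_N(k)=\sum_{m,l}\operatorname*{Res}_{\xi=0}\operatorname*{Res}_{\eta=0}\frac{[c(\xi)+c(\eta)]^N\,e^{-k(l-\eta)}}{(h-\xi-\eta)^{N-1}}.$$

Define $P_j(a)=\operatorname{Res}_{\xi=0}e^{a\xi}c(\xi)^j$. From $c'=-\pi^2-c^2$ we obtain

$$P_0=0,\qquad P_1=1,\qquad P_{j+1}=\frac aj P_j-\pi^2P_{j-1}.$$

Introduce the polynomial

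$$Q_N(a,k)=\sum_{j=1}^{N-1}\binom Nj P_j(a)P_{N-j}(a+k)\equiv\sum_{i,b}q_{ib}\,a^ik^b.\tag{2.8}$$

The double residue is $e^{-kl}Q_N(-\partial_h,k)\,h^{1-N}$. At fixed $h$, the sum over $1\le l\le h$ gives $(1-e^{-kh})/(e^k-1)$. Thus, for every $N\ge4$,

$$\boxed{F_N(k)=\frac1{e^k-1}\sum_{i,b}q_{ib}\,(N-1)_i\,k^b\,Z_{N-1+i}(k)}\tag{2.9}$$

where $Z_s(k)=\zeta_s-{\rm Li}_s(e^{-k})$, $\zeta_s=\zeta(s)$, and $(N-1)_i$ is the rising factorial. Termwise integration gives all moments $\mu=0,1,\dots$:

$$\boxed{\int_0^\infty k^\mu F_N\,dk=\sum_{i,b}q_{ib}\,(N-1)_i\,(b+\mu)!\;\zeta^\star(N-1+i,\,b+\mu+1)}\tag{2.10}$$

Here $\zeta^\star(s,b)=\sum_{h\ge l\ge1}h^{-s}l^{-b}$, and $A_N$ is the case $\mu=0$.

With $\omega=a(a+k)$, the first three polynomials are

$$\begin{aligned}
Q_4&=10\omega+2k^2-8\pi^2,\\
Q_5&=\tfrac56(2a+k)(7\omega+k^2-20\pi^2),\\
Q_6&=\tfrac{21}2\omega^2+(\tfrac72k^2-70\pi^2)\omega+\tfrac14k^4-15\pi^2k^2+32\pi^4.
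\end{aligned}$$

At dimension five, for example,

$$F_4=\frac{120Z_5+30kZ_4+(2k^2-8\pi^2)Z_3}{e^k-1},$$

$$A_4=120\zeta^\star(5,1)+30\zeta^\star(4,2)+4\zeta^\star(3,3)-8\pi^2\zeta^\star(3,1).$$

We use the following classical evaluations [16]:

$$\begin{gathered}
\zeta^\star(3,1)=\tfrac54\zeta_4,\qquad \zeta^\star(5,1)=\tfrac74\zeta_6-\tfrac12\zeta_3^2,\qquad \zeta^\star(7,1)=\tfrac94\zeta_8-\zeta_3\zeta_5,\\
\zeta^\star(4,2)=\zeta_3^2-\tfrac13\zeta_6,\qquad \zeta^\star(s,s)=\tfrac12(\zeta_s^2+\zeta_{2s}),\\
5\zeta^\star(6,2)+2\zeta^\star(5,3)=10\zeta_3\zeta_5-\tfrac{21}4\zeta_8.
\end{gathered}$$

They give

$$A_4=97\zeta_6-28\zeta_3^2,\qquad A_5=\tfrac{25925}{36}\zeta_8-1100\zeta_3\zeta_5+50\pi^2\zeta_3^2+200\zeta^\star(6,2).\tag{2.11}$$

Finally, integrate $dY/dT=-\gamma/(SHT)$ below $T_{\rm RH}$, with $S=2\pi^2g_*^ST^3/45$ and $H=1.66\sqrt{g_*^\rho}\,T^2/M_{\rm Pl}$. The yield is

$$Y_{(n)}=\frac{45}{2\times1.66\,(2\pi)^{2n+7}g_*^S\sqrt{g_*^\rho}}\;\frac{A_{n+3}}{2n-1}\;\frac{M_{\rm Pl}T_{\rm RH}^{2n-1}}{\Lambda^{2n}}.\tag{2.12}$$

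The table compares values of $A_N$. In this normalisation the estimate (1.2) is $4^nn!(n+1)!$. (The general yield printed in [2] is smaller, by a factor $\pi$, than the one implied by that rate.)

| Dimension | Estimate (1.2) | Boltzmann, two incoming | Boltzmann, all channels | Exact | Exact $\langle k^2\rangle^{1/2}$ |
|---|---|---|---|---|---|
| 5 | 8 | 6 | 10 | **58.22** | 2.31 |
| 6 | 192 | 10 | 45 | **269.4** | 2.73 |
| 7 | 9216 | 15 | 231 | **1556** | 3.03 |

Even with all channels included, Boltzmann statistics misses a factor of six to seven.

### 2.3 Growth with the operator dimension

Put $x=\frac12+iu/\pi$ and $y=\frac12+iv/\pi$. Then $w_B=\pi^2g$, where

$$g=\frac{\tanh v-\tanh u}{v-u}\in(0,1].$$

Eq. (2.6) and its integral become

$$F_N=\frac{\pi^{2N-5}}4e^{-k/2}\int du\,dv\,(v-u)\sin\frac{kv}\pi\;g^N,\qquad A_N=\frac{\pi^{2N-4}}4\int du\,dv\,\frac{v(v-u)}{v^2+\pi^2/4}\,g^N.\tag{2.13}$$

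The first formula requires $F_N(0)=0$, which checks (2.9). For instance, $F_4(0)=120\zeta_4-8\pi^2\zeta_2=0$. The same cancellation occurs for $Q_5$ and $Q_6$.

The function $g$ vanishes at infinity and reaches 1 only at the origin, where $g\simeq1-(u^2+uv+v^2)/3$. Laplace's method therefore gives, as $N\to\infty$,

$$A_N\sim\frac{6\sqrt3}{N^2}\,\pi^{2N-5},\qquad \frac{F_N(k)}{A_N}\to\frac k4\,e^{-k/2}.\tag{2.14}$$

The moments also converge, by $|\sin z|\le|z|$ and dominated convergence.

To control finite $N$, we show that $A_N$ is the $N$th moment of a positive measure on $(0,\pi^2)$. By symmetry, take $v>0$ in (2.13). Set $\rho=v-u$, $\theta=\tanh v$ and $\kappa(\rho)=\rho\coth\rho$. Then

$$1/g=\cosh^2v\,[\kappa(\rho)-\theta\rho].$$

The function $\kappa$ is even and strictly convex. Moreover,

$$\frac{\kappa'(\rho)}\rho=4\sum_{j\ge1}\frac{j^2\pi^2}{(\rho^2+j^2\pi^2)^2}$$

decreases with $|\rho|$.

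Since $0<\theta<1$, the function $\kappa(\rho)-\theta\rho$ takes each value above its minimum at exactly two points, $\rho_-<\rho_+$, and $\rho_+>|\rho_-|$. Using that value as the integration variable turns the weight $\rho\,d\rho$ into the density

$$\frac{\rho_+}{\kappa'(\rho_+)-\theta}+\frac{\rho_-}{\theta-\kappa'(\rho_-)}.$$

Both denominators are positive, so the density is positive if $\rho_-\ge0$. If $\rho_-=-\beta<0$, it is positive because

$$\frac{\rho_+}{\kappa'(\rho_+)-\theta}>\frac{\rho_+}{\kappa'(\rho_+)}>\frac\beta{\kappa'(\beta)}>\frac\beta{\theta+\kappa'(\beta)}.$$

Integrating over $v$ with the positive weight $v/(v^2+\pi^2/4)$ proves the claim.

It follows that $A_{N+1}<\pi^2A_N$. By Cauchy–Schwarz, $A_{N+1}/A_N$ increases with $N$, and by (2.14) its limit is $\pi^2$. Using $A_5/A_4\simeq4.63$, we find for every $n\ge1$

$$\boxed{0.117\,\frac{T^2}{\Lambda^2}<\frac{\gamma_{n+1}}{\gamma_n}<\frac{T^2}{4\Lambda^2}}\tag{2.15}$$

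The upper constant is optimal.

EKU argued that the operator of lowest dimension should dominate. Their estimate (1.2), however, has a divergent sum over $n$ at any temperature. The exact series has radius of convergence $T=2\Lambda$. For $T_{\rm RH}<2\Lambda$, any set of operators (1.1) with distinct dimensions and common $\Lambda$ obeys

$$Y_{\rm total}<\frac{Y_{\rm lowest}}{1-T_{\rm RH}^2/4\Lambda^2}.$$

### 2.4 Operators with spin and derivatives

Consider now a contact vertex of dimension $n+4$, built from scalars, Weyl fermions and linearised field strengths, with any number of derivatives. Let it have $N\ge2$ bath legs and $D\ge1$ dark legs, with $L=N+D\ge4$. Symmetry factors for identical fields are included as usual. Thermal self-contractions define vertices with fewer legs, which are treated separately.

With all momenta outgoing, the spin-summed squared amplitude is $\Lambda^{-2n}\mathcal P(q_1,\dots,q_L)$. Here $\mathcal P$ is a homogeneous polynomial of degree $2n+8-2L$. We factor out the couplings so that its coefficients are rational. Terms with a single epsilon tensor vanish by parity.

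Crossing a leg reverses its momentum, and supplies a factor $-1$ for a fermion. Expanding the Fermi factors $1-f$ and $-f$ as before gives

$$w_F=\sum_{m\in\mathbb Z}\frac{(-1)^m}{(x-m)(y-m)}=\frac{s(x)-s(y)}{y-x},\qquad s(z)=\frac\pi{\sin\pi z}.$$

Each momentum becomes a derivative on its own leg. The event rate, summed over channels, is therefore

$$\gamma=\frac{2\pi^3}{(2\pi)^{2L}}\frac{T^{2n+4}}{\Lambda^{2n}}\,\mathcal J[\mathcal I],\qquad \mathcal I=\mathcal P\Big(\frac{i\partial_1}T,\dots,\frac{i\partial_L}T\Big)\prod_{i=1}^Lw_i.\tag{2.16}$$

**General result.** *For every such vertex, $\mathcal J$ is a finite rational linear combination of $\pi^{2n+4}$ and the convergent sums*

$$\pi^{2q}\sum_{m,l\ge1}\frac{(\pm1)^m(\pm1)^l}{m^\alpha\,l^\beta\,(m+l)^p},\qquad 2q+\alpha+\beta+p=2n+4,\tag{2.17}$$

*with integers $q\ge0$, $\alpha,\beta\ge D$ and $p\ge N-2$.*

To prove this, note that a $j$th spatial derivative of a radial function is a combination of $r^{i-j}\partial_r^i$, $i\le j$, multiplied by unit vectors and Kronecker deltas. Contracting these tensors gives rational numbers. Also,

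$$\frac{i\partial_t}T=-\partial_x-\partial_y,\qquad \frac{i\partial_r}T=\partial_x-\partial_y,\qquad \frac i{Tr}=-\frac2{y-x}.$$

Hence $(y-x)^2\mathcal I$ is a rational combination of terms

$$\frac{U(x)V(y)}{x^\alpha y^\beta(y-x)^p},\qquad \alpha,\beta\ge D,\quad p\ge N-2.\tag{2.18}$$

Here $U$ and $V$ are products of $c$, $s$ and their derivatives, so each is periodic or antiperiodic.

Assign weight one to $\pi$, $c$, $s$, each derivative and each inverse power of a variable. Every term (2.18) then has weight $2n+6$. Close the contours as in (2.7). The Laurent coefficients of $c$ and $s$ are rational multiples of even powers of $\pi$, and the two residues lower the weight by two.

The poles with $m\ge1$ give (2.17). Those with $m=0$ give single sums $\pi^{2q}\sum_l(\pm1)^l\,l^{-(2n+4-2q)}$, which are rational multiples of $\pi^{2n+4}$. This completes the proof.

The sums (2.17) are of Tornheim type [17]. Repeated use of

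$$\frac1{ml}=\frac1{m+l}\Big(\frac1m+\frac1l\Big)\tag{2.19}$$

reduces them to double zeta values, possibly alternating.

## 3 Equilibration and the dark matter mass

For (1.1) the inverse reactions can be retained. Exchanging initial and final states multiplies the bath factors in (2.1) by $e^k$. The DM occupation number therefore obeys

$$(\partial_t-Hp\,\partial_p)f_\varphi=\Gamma\Big(\frac1{e^k-1}-f_\varphi\Big),$$

where $\Gamma$ is independent of $f_\varphi$. At constant $g_*$, the ratio $k=p/T$ is conserved, so each mode relaxes separately. Its optical depth $\tau=\int\Gamma\,dt$ is fixed by matching to Sect. 2.2 at first order:

$$f_\varphi(k)=\frac{1-e^{-\tau(k)}}{e^k-1},\qquad \tau(k)=2\zeta_3\,\epsilon\,\frac{(e^k-1)F_N(k)}{A_Nk^2},\qquad \epsilon=\frac{Y_{(n)}}{Y^{\rm eq}}.\tag{3.1}$$

Together with (2.9), this describes the whole crossover from freeze-in to equilibrium. The thermal average of $\tau$ is $\epsilon$, so Jensen's inequality gives $Y\le Y^{\rm eq}(1-e^{-\epsilon})$.

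EKU obtained $m_\varphi\gtrsim0.4$ keV from non-equilibration. Structure formation is known to be more restrictive [18]. Matching the velocity dispersion to that of a $5.3$ keV thermal relic gives the approximate criterion

$$m_\varphi\gtrsim19\ {\rm keV}\;\frac{\langle k^2\rangle^{1/2}}{3.6}\Big(\frac{106.75}{g_*^S}\Big)^{1/3}.$$

We take this criterion from [18] and supply the exact moments. For instantaneous reheating and $g_*^S=106.75$, the limits are about 12, 14 and 16 keV at dimensions five, six and seven. By (2.14) they tend to 26 keV at large dimension. At these masses the observed abundance corresponds to $\epsilon\lesssim0.015$, so back-reaction is small.

## 4 Applications to BSM portals

### 4.1 Yukawa portals

Couple the Yukawa operator $\mathcal O_Y=H\bar Qu+{\rm h.c.}$ to the dark sector. A Weyl bilinear contributes $2q_1\cdot q_2$ to $\mathcal P$. For two legs of the same type, (2.16) replaces this by $8\,\partial_xw\,\partial_yw$. A dark fermion pair thus gives $8/(xy)^3$. Define

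$$B_j=\mathcal J\big[8\,\partial_xw_F\,\partial_yw_F\;w_B\,(xy)^{-j}\big].$$

Appendix B shows that

$$B_j=4(-1)^{j+1}\Big\{E_j+\tfrac{j(j+1)}2\big(\zeta_{j+2}^2-j\bar\zeta_{j+2}^2\big)+\tfrac j2\pi^2\bar\zeta_{j+1}^2-j^2\mathcal T_j^++j\,\mathcal T_j^-\Big\},\tag{4.1}$$

where $\bar\zeta_s=(1-2^{1-s})\zeta_s$ and

$$\mathcal T_j^\pm=\sum_{m,l\ge1}\frac{(\pm1)^{m+l}}{(ml)^{j+1}(m+l)^2},\qquad E_1=0,\quad E_2=-\tfrac{1813}{96}\zeta_8,\quad E_3=\tfrac{11319}{320}\zeta_{10}.$$

Colour, isospin and conjugation supply a factor of 12. A Dirac bilinear $\bar\chi\chi$ contains two Weyl bilinears. The event rates are as follows.

| Portal | Event rate | Boltzmann $B_j$, two incoming | Boltzmann $B_j$, all channels | Exact $B_j$ |
|---|---|---|---|---|
| $\varphi\,\mathcal O_Y/\Lambda$ | $3B_1T^6/(32\pi^5\Lambda^2)$ | 16 | 16 | **15.35** |
| $\varphi^\dagger\varphi\,\mathcal O_Y/\Lambda^2$ | $3B_2T^8/(128\pi^7\Lambda^4)$ | 40 | 48 | **54.0** |
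| $\bar\chi\chi\,\mathcal O_Y/\Lambda^3$ | $3B_3T^{10}/(8\pi^7\Lambda^6)$ | 72 | 120 | **145.8** |

The last operator is the five-leg portal of [2], in which a parity stabilises the DM. Its exact rate is twice the Boltzmann $2\to3$ rate.

### 4.2 The axion portal

The first row also gives thermal axion production through the top Yukawa coupling, with $1/\Lambda=c_t'y_t/f_a$. Our Boltzmann rate agrees with that of [6]. The exact statistical correction is

$$\frac{B_1}{16}=\frac1{16}\Big(\frac74\zeta_3^2+\frac{\pi^6}{72}-\frac43\zeta_6+4\mathcal T_1^-\Big)=0.9596.$$

This is 2% above the numerical factor $0.94$ quoted in [6]. Appendix B gives a second evaluation.

### 4.3 The reheat temperature

The coefficients $A_N$ and $B_j$ do not depend on the expansion history. They can be inserted directly into the reheating calculations of [3], provided the bath is thermal. At fixed DM mass, abundance and $\Lambda$, eq. (2.12) gives $T_{\rm RH}\propto A_N^{-1/(2n-1)}$. For the dimension-five scalar portal, the required reheat temperature is 9.7 times lower than the $2\to3$ calculation implies.

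## 5 Conclusion

At leading order, the freeze-in rate of a massless contact operator reduces to double sums, whatever its multiplicity. For the scalar family (1.1), eqs. (2.9)–(2.12) give the spectrum and yield at every dimension. Eq. (2.15) turns the expected dominance of the lowest operator into a sharp inequality.

We have not computed corrections from bath interactions, and these need not be negligible. A thermal mass $m$ reduces $w_B$ at the saddle point of Sect. 2.3 by a fraction $m/\pi T$ at first order. This suggests corrections of order 15% per Higgs leg. Including such masses is the natural next step.

## A Convergence and contour deformation

In the strip $\frac14\le{\rm Re}\,z\le\frac34$, the functions $c$ and $s$ are bounded, as is each of their derivatives. The integrand of (2.4) is regular at $x=y$, because each $w_i$ is analytic in $t$ and $\mathbf X^2$. Using (2.18) away from the diagonal and the maximum principle near it gives

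$$|(y-x)^2\mathcal I|\le C\,(1+|y-x|)^{2-N}|xy|^{-D}.\tag{A.1}$$

This is integrable for $N=2$, $D\ge2$. It is also integrable for $N\ge3$, $D\ge1$, since the $x$ integral of the bound is then $O(|y|^{-2}\log(2+|y|))$.

To justify the geometric expansions, first truncate them to $1-M\le m\le M$. Eq. (2.16) is then the Fourier representation of a finite sum of Boltzmann-type integrals. The truncated series for $c$ and $s$, and their derivatives, are bounded in the strip uniformly in $M$. Thus (A.1) holds uniformly, and the contour integrals converge by dominated convergence.

In momentum space, the bosonic partial sums increase, while each fermionic partial sum is bounded by its first term. Replacing the fermionic factors by their first terms gives a positive increasing sequence whose integrals are bounded by (A.1). Its limit is an integrable majorant. The momentum integrals therefore converge to the full collision term.

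On the separated contours, each term (2.18) is absolutely integrable. Shifting $x$ to the left and $y$ to the right by integers preserves the bounds on $U$ and $V$ and increases the denominators. The remainders vanish by dominated convergence, leaving the residues (2.7).

For (2.6) we use $|w_B|\le C/(1+|y-x|)$. When ${\rm Im}\,x$ and ${\rm Im}\,y$ have the same sign, there is a further factor $e^{-2\pi\min(|{\rm Im}\,x|,|{\rm Im}\,y|)}$. The integral is therefore absolutely convergent for $N\ge4$. Closing the $x$ contour first leaves a function that is $O(|y|^{2-N})$ away from its poles. The factor $e^{-ky}$ then allows the $y$ contour to be closed.

## B Residues for the Yukawa portals

Since $\partial_xw_F\,\partial_yw_F=-[s'(x)+w_F][s'(y)+w_F]/(y-x)^2$, we have

$$B_j=4\int\frac{dx\,dy}{(2\pi i)^2}\frac K{(xy)^j},\qquad K=[s'(x)+w_F][s'(y)+w_F]\,w_B.$$

Use (2.7) and $s'=-cs$, and write $d=h-\xi-\eta$ and $\varepsilon=(-1)^h$. With subscripts denoting arguments,

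$$K=(c_\xi+c_\eta)\left[\frac{\varepsilon c_\xi s_\xi c_\eta s_\eta}d-\frac{c_\xi s_\xi^2+c_\eta s_\eta^2+\varepsilon s_\xi s_\eta(c_\xi+c_\eta)}{d^2}+\frac{s_\xi^2+s_\eta^2+2\varepsilon s_\xi s_\eta}{d^3}\right].$$

Then $B_j=4(-1)^{j+1}\sum_{m,l}R_j(m,l)$, where

$$R_j=-\operatorname*{Res}_{\xi=0}\operatorname*{Res}_{\eta=0}\frac K{(m-\xi)^j(l-\eta)^j}.$$

The required Laurent terms are

$$\begin{gathered}
c\simeq\xi^{-1}-\tfrac{\pi^2}3\xi,\qquad s\simeq\xi^{-1}+\tfrac{\pi^2}6\xi,\qquad c^2s^2\simeq\xi^{-4}-\tfrac{\pi^2}3\xi^{-2},\\
cs\simeq\xi^{-2}-\tfrac{\pi^2}6-\tfrac{7\pi^4}{120}\xi^2,\qquad s^2\simeq\xi^{-2}+\tfrac{\pi^2}3+\tfrac{\pi^4}{15}\xi^2,\\
c^2s\simeq\xi^{-3}-\tfrac{\pi^2}2\xi^{-1}-\tfrac{\pi^4}{40}\xi,\qquad cs^2\simeq\xi^{-3}-\tfrac{\pi^4}{15}\xi.
\end{gathered}$$

For $m\ge1$, put $G_p=(ml)^{-j}(m+l)^{-p}$. Up to the symmetry $m\leftrightarrow l$,

$$R_j=\partial_m^2G_2+2\partial_mG_3+\varepsilon\Big[(\partial_m^2\partial_l-\pi^2\partial_m)G_1+(\partial_m^2+2\partial_m\partial_l-\pi^2)G_2+4\partial_mG_3\Big].$$

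Writing $[\alpha,\beta,p]_\pm=\sum_{m,l\ge1}(\pm1)^{m+l}m^{-\alpha}l^{-\beta}(m+l)^{-p}$, these terms sum to

$$\begin{aligned}
&j(j+1)[j+2,j,2]_++2j[j+1,j,3]_+\\
&\quad-j^2(j+1)[j+2,j+1,1]_-+2j[j+1,j,3]_-+j\pi^2[j+1,j,1]_-.
\end{aligned}$$

Eq. (2.19) gives

$$\begin{gathered}
2[j+1,j,3]_\pm=\mathcal T_j^\pm,\qquad 2[\alpha,\alpha-1,1]_-=\bar\zeta_\alpha^2,\\
[j+2,j,2]_+=\tfrac12\zeta_{j+2}^2-\mathcal T_j^+.
\end{gathered}$$

This yields every term of (4.1) except $E_j=\sum_lR_j(0,l)$. For $m=0$ the residues are

$$\begin{aligned}
R_1&=-\frac3{l^6}+\frac{4\pi^2}{3l^4}+(-1)^l\Big(\frac3{l^6}+\frac{\pi^2}{6l^4}+\frac{\pi^4}{12l^2}\Big),\\
R_2&=\frac{23}{l^8}-\frac{6\pi^2}{l^6}-\frac{\pi^4}{15l^4}-(-1)^l\Big(\frac8{l^8}+\frac{2\pi^2}{3l^6}+\frac{7\pi^4}{60l^4}\Big),\\
R_3&=-\frac{81}{l^{10}}+\frac{16\pi^2}{l^8}+\frac{\pi^4}{5l^6}+(-1)^l\Big(\frac{15}{l^{10}}+\frac{3\pi^2}{2l^8}+\frac{7\pi^4}{120l^6}+\frac{7\pi^6}{240l^4}\Big).
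\end{aligned}$$

Summing over $l$ gives the stated $E_j$. For $j=1,2,3$, the remaining series are $\mathcal T_j^+=0.33911,\ 0.28614,\ 0.26623$ and $\mathcal T_j^-=0.20728,\ 0.22663,\ 0.23760$.

As a check, one can integrate the geometric series for $B_1$ term by term, without resumming it. The result is

$$B_1=8\sum_{m\ge0}V_m\big[U_m^-+(-1)^mU_m^+\big],\qquad V_m=\sum_{l\ge1}\frac{(-1)^{l-1}}{l^2(l+m)},\qquad U_m^\pm=\sum_{l\ge1}\frac{(\pm1)^{l-1}}{l(l+m)^2}.$$

The annihilation and scattering parts are $8\times0.955$ and $8\times0.964$, in agreement with Sect. 4.2.

## References

[1] L. J. Hall, K. Jedamzik, J. March-Russell and S. M. West, arXiv:0911.1120.

[2] F. Elahi, C. Kolda and J. Unwin, *UltraViolet Freeze-in*, arXiv:1410.6157.

[3] M. A. G. Garcia, Y. Mambrini, K. A. Olive and M. Peloso, arXiv:1709.01549; N. Bernal, F. Elahi, C. Maldonado and J. Unwin, arXiv:1909.07992; K. Deka, arXiv:2606.17155.

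[4] B. Barman, D. Borah and R. Roshan, arXiv:2007.08768.

[5] M. Khalaf, E. Kuflik, A. Lenoci, H. Murayama and E. Vitagliano, arXiv:2606.20792.

[6] A. Salvio, A. Strumia and W. Xue, arXiv:1310.6982, eq. (3.20).

[7] O. Lebedev and T. Toma, arXiv:1908.05491; G. Jackson and M. Laine, arXiv:2107.07132.

[8] K. Bouzoud, J. Ghiglieri and G. Jackson, arXiv:2609.20936.

[9] G. Arcadi, O. Lebedev, S. Pokorski and T. Toma, arXiv:1906.07659.

[10] F. Kahlhoefer and A. C. Wesener, arXiv:2611.25812; *A universal Boltzmann solver for the early Universe*, arXiv:2612.37781.

[11] E. Wang and U. Heinz, Phys. Rev. D 53 (1996) 899.

[12] H. A. Weldon, Phys. Rev. D 28 (1983) 2007.

[13] M. Redi and A. Tesi, arXiv:2107.14801.

[14] S. Groote, J. G. Körner and A. A. Pivovarov, arXiv:hep-ph/0506286.

[15] H. A. Weldon, arXiv:hep-ph/0007138.

[16] P. Flajolet and B. Salvy, Experiment. Math. 7 (1998) 15.

[17] L. Tornheim, Amer. J. Math. 72 (1950) 303.

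[18] G. Ballesteros, M. A. G. Garcia and M. Pierre, arXiv:2011.13458; F. D'Eramo and A. Lenoci, arXiv:2012.01446.
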